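\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Angles between spectral subspaces]{On a perimeter law for the angles between spectral subspaces of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve $\Gamma$ divides the eigenvalues of an $N\times N$ matrix into two groups, and so splits $\C^N$ into two invariant subspaces. We study the principal angles between them. For normalized matrices with i.i.d.\ entries of finite variance, we show that the empirical distribution of the angles has a universal limit, whose mass on $[0,\theta]$ is asymptotic to $\theta\pi^{-2}\int_\Gamma(1-|z|^2)_+^{1/2}|dz|$ as $\theta\to0$. This holds for the boundary of every Lipschitz domain and extends to elliptic matrices. For the complex Gaussian ensembles we prove the law on all scales $N^{-1/2}\ll\theta\ll1$. We also find the distribution of the small angles when the eigenvalues near $\Gamma$ are discarded.
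\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a non-Hermitian random matrix are not orthogonal, and the quantitative study of this fact goes back to Chalker and Mehlig \cite{CM}, who computed the mean eigenvector overlaps of the Ginibre ensemble. The law of a diagonal overlap was found by Bourgade and Dubach \cite{BD} and by Fyodorov \cite{Fy}. The angle between two eigenvectors is treated in \cite{BZ,BD}, and correlations of any fixed number of eigenvectors with separated eigenvalues are treated by Crawford and Rosenthal \cite{CR}.

These results concern finitely many eigenvectors at a time. However, when one splits a linear system into its stable and unstable parts, or block-diagonalizes a matrix, each part contains a positive proportion of the eigenvectors. The conditioning of such a splitting is measured by the principal angles between the two invariant subspaces, see \cite{SS}. In infinite dimensions the corresponding subspaces were constructed by Dykema and Haagerup \cite{DH} for the circular operator, and by Haagerup and Schultz \cite{HS} for every operator in a $\mathrm{II}_1$ factor. Dykema and Krishnaswamy-Usha \cite{DK} showed that for the circular operator the smallest angle is not bounded below as the splitting varies. This leaves the question of how many angles are small, and how their number depends on the splitting. To our knowledge the answer was not known even for the stable and unstable subspaces of a Ginibre matrix. We show that it is given by a weighted length of the dividing curve.

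For an $N\times N$ matrix $X_N$ and $B\subset\C$, let $V(B)$ be the sum of the generalized eigenspaces with eigenvalues in $B$, and let $P_N(B)$ be the orthogonal projection onto it. Throughout, $\Omega$ is a bounded Lipschitz domain, not necessarily connected, and $\Gamma$ is its positively oriented boundary. Put $P=P_N(\Omega)$ and $Q=P_N(\Omega^c)$. The nonzero eigenvalues of $PQP$ are the numbers $\cos^2\theta_j$, where $\theta_j\in(0,\pi/2)$ are the acute principal angles between $V(\Omega)$ and $V(\Omega^c)$. We set
\[
F_N(\theta)=\frac1N\#\{j:\theta_j\le\theta\},\qquad 0<\theta<\frac\pi2 .
\]

Fix $\rho\in(-1,1)$ and define
\[
v=1-\rho^2,\qquad q(z)=\frac{(\re z)^2}{(1+\rho)^2}+\frac{(\im z)^2}{(1-\rho)^2},\qquad b(z)=(1-q(z))_+^{1/2}.
\]
Let $\mu$ be the uniform probability measure on the ellipse $S=\{q\le1\}$. Let
\[
x=\sqrt{(1+\rho)/2}\;s_1+i\sqrt{(1-\rho)/2}\;s_2,
\]
where $s_1,s_2$ are free standard semicircular elements. The Brown measure of $x$ is $\mu$, see \cite{BL}. Writing $\tr=N^{-1}\Tr$, we consider sequences $X_N$ with two properties.
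\begin{itemize}
\item[(A1)] There are matrices $Z_N$ which converge to $x$ in $*$-moments and satisfy $\tr|X_N-Z_N|^2\to0$.
\item[(A2)] The empirical eigenvalue distribution of $X_N$ converges weakly to $\mu$.
\end{itemize}
These hold almost surely, with $\rho=0$, for $X_N=N^{-1/2}[x_{jk}]_{j,k\le N}$ when the $x_{jk}$ are real or complex i.i.d.\ variables of mean zero and variance one. They also hold almost surely for real elliptic matrices, in which the pairs $(x_{jk},x_{kj})$, $j<k$, are i.i.d.\ with means zero, variances one and correlation $\rho$, and the diagonal is independent of them and i.i.d.\ with mean zero and finite variance. In both cases (A1) follows from truncation, the law of large numbers and the moment method. Property (A2) is the circular law \cite{TV} or the elliptic law \cite{NO}.

\begin{thm}\label{t1}
There is a nondecreasing function $F$, depending only on $\rho$ and $\Omega$, such that under \textup{(A1)} and \textup{(A2)} we have $F_N(\theta)\to F(\theta)$ at every continuity point of $F$. Moreover,
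\begin{equation}\label{law}
\lim_{\theta\to0}\frac{F(\theta)}{\theta}=L(\Gamma):=\frac1{\pi^2}\int_\Gamma b(z)\,|dz| .
\end{equation}
\end{thm}

\begin{rem}
Changing $\Omega$ away from $S$ moves only $o(N)$ eigenvalues, so half-planes are covered. For the stable and unstable subspaces, $\Gamma$ is the imaginary axis and $L(\Gamma)=(1-\rho)/(2\pi)$. The singular values larger than one of the Riesz projection onto $V(\Omega)$ are the numbers $1/\sin\theta_j$. Thus the limiting proportion of them above $t$ is $(L(\Gamma)+o(1))/t$ as $t\to\infty$. If $\Gamma$ meets the interior of $S$, the limiting singular value distribution has a finite moment of order $p>0$ exactly when $p<1$.
\end{rem}

In Theorem \ref{t1} the limit $N\to\infty$ is taken first. Our second result lets the angle shrink with $N$. By the \emph{Gaussian ensemble} we mean the complex matrix with density proportional to
\begin{equation}\label{gauss}
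\exp\Big(-\frac1s\big(\Tr XX^*-\rho\re\Tr X^2\big)\Big),\qquad s=\frac vN .
\end{equation}
For $\rho=0$ this is the complex Ginibre ensemble. For $\eps>0$ let
\[
K=K_\eps=\{\lambda\in\C:\dist(\lambda,\Gamma)>\eps\},
\]
and define $F_N^\eps$ in the same way as $F_N$, using the subspaces $V(K\cap\Omega)$ and $V(K\setminus\Omega)$.

\begin{thm}\label{t2}
For the Gaussian ensemble the following limits hold in probability.

\textup{(i)} If $\eps=\eps_N\to0$ and $\sqrt N\eps\to\infty$, then for every $u>0$,
\[
\frac{F_N^\eps(u\eps)}{\eps}\longrightarrow H(u):=\frac1{\pi^2}\int_0^u\int_\Gamma\Big(b(z)^2-\frac4{v^2t^2}\Big)_+^{1/2}|dz|\,dt .
\]

\textup{(ii)} If $\theta_N\to0$ and $\sqrt N\theta_N\to\infty$, then $F_N(\theta_N)/\theta_N\to L(\Gamma)$.
\end{thm}

\begin{rem}
The range of Theorem \ref{t2} extends down to the eigenvalue spacing $N^{-1/2}$, with no logarithmic loss. We make no claim below that scale, and we prove this local form only for \eqref{gauss}. The proof uses an exact formula of Eynard and Prats Ferrer \cite{EP} for triangular Gaussian matrices. Transfer matrices of this kind also appear in \cite{CR}. The main work is to control them uniformly when the spectral parameters approach each other and the spectrum. The general plan of counting eigenvalues through traces of powers that localize at a boundary is familiar from Landau and Widom \cite{LW}.
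\end{rem}

Section 2 collects the known facts that we need and works out the case of concentric circles. In Section 3 we find the moments of the Riesz projection, using two lemmas which are proved in Section 4. The theorems are deduced in Section 5, and two auxiliary proofs are given in the Appendix. We write $dA$ for area measure and $D(z,r)$ for a disc. The letter $C$ denotes constants which may depend on $\rho$, $\Gamma$ and the order $n$ of a moment, but not on $N$ or $\eps$. All limit statements, with their proofs, are also valid along subsequences of $N$.

\section{Preliminaries And Radial Case}

The boundary $\Gamma$ is a finite union of disjoint Jordan curves, which we parametrize by arc length as $\gamma(\xi)$. On each curve, the distance along the curve is comparable to the Euclidean distance. Hence, for $z\in\C$ and $r\ge\eps$,
\begin{equation}\label{geom}
\operatorname{length}(\Gamma\cap D(z,r))\le Cr,\qquad \operatorname{area}(D(z,r)\setminus K)\le C\eps r .
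\end{equation}

Let $(\mathcal M,\tau)$ be a $\mathrm{II}_1$ factor and $y\in\mathcal M$. The Brown measure $\mu_y$ is the probability measure with logarithmic potential $\tau\log|y-z|$. A projection $p$ is $y$-invariant if $yp=pyp$. In that case, by \cite{Br},
\begin{equation}\label{brown}
\tau\log|y-z|=\tau\big(p\log|p(y-z)p|\big)+\tau\big(p^\perp\log|p^\perp(y-z)p^\perp|\big),
\end{equation}
where the logarithms are taken in the two corner algebras.

\begin{lem}[Haagerup and Schultz \cite{HS}]\label{hs}
For each Borel set $B$ there is a largest $y$-invariant projection $p=P(y,B)$ such that the Brown measure of $pyp$ in $p\mathcal Mp$ is concentrated on $B$. It belongs to $W^*(y)$ and has trace $\mu_y(B)$, and the Brown measure of $p^\perp yp^\perp$ is concentrated on $B^c$. Furthermore, $(y^{*k}y^k)^{1/2k}$ converges strongly, and the spectral projection of the limit for $[0,r]$ is $P(y,\{|z|\le r\})$.
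\end{lem}

In particular, a $y$-invariant projection of trace $\mu_y(B)$ equals $P(y,B)$ as soon as the Brown measure of its corner is concentrated on $B$. The next lemma is proved in the Appendix.

\begin{lem}\label{conv}
Assume \textup{(A1)} and \textup{(A2)}. If the Borel sets $B,B'$ have boundaries of zero area, then $(P_N(B),P_N(B'))$ converges in moments to $(P(x,B),P(x,B'))$.
\end{lem}

This gives the first assertion of Theorem \ref{t1}, with
\[
F(\theta)=\tau\,\mathbf 1_{[\cos^2\theta,1]}\big(P(x,\Omega)P(x,\Omega^c)P(x,\Omega)\big).
\]
The Gaussian ensemble satisfies (A1) and (A2) almost surely \cite{HP}. We need three more standard facts about it. See \cite{HKPV} for the Schur decomposition and for determinantal processes, and \cite{AHM} for (iii).

\begin{lem}\label{facts}
\textup{(i)} Condition on the eigenvalues and list them in any order. Up to unitary equivalence, the matrix then has the law of an upper triangular matrix with this diagonal and with i.i.d.\ centered complex Gaussian entries of variance $s$ above it.

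\textup{(ii)} The eigenvalues form a determinantal process with an orthogonal projection kernel. Its intensity satisfies $\psi_N\le1/(\pi s)$ on $\C$.

\textup{(iii)} On compact subsets of the interior of $S$ we have $\pi s\psi_N=1+O(1/N)$.
\end{lem}

The bound in (ii) holds because the polynomials multiplied by $e^{\rho z^2/2s}$ lie in the Fock space with weight $e^{-|z|^2/s}$. It follows from (ii) that
\begin{equation}\label{var}
\Var\sum_\lambda f(\lambda)\le\int|f|^2\psi_N\,dA,
\end{equation}
where sums and products over $\lambda$ run over the eigenvalues. By Hadamard's inequality, each correlation function is at most the product of the intensities. Expanding the product below, we get for $g,J_1,\dots,J_r\ge0$ that
\begin{equation}\label{poisson}
\E\Big[\prod_\lambda(1+g(\lambda))\sum_{\lambda_1,\dots,\lambda_r\text{ distinct}}\ \prod_{a=1}^rJ_a(\lambda_a)\Big]
\le e^{\int g\psi_NdA}\prod_{a=1}^r\int(1+g)J_a\psi_N\,dA .
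\end{equation}

Next let $T$ be a triangular Gaussian matrix as in (i), with a fixed diagonal $\lambda_1,\dots,\lambda_m$, and put $G(z)=(z-T)^{-1}$. Take points $z_1,\dots,z_n,w_1,\dots,w_n$ outside its spectrum. For permutations $\sigma,\sigma'\in\mathfrak S_n$ define
\[
\Phi_{\sigma\sigma'}(T)=\prod_{(i_1\dots i_k)}\Big(\mathbf 1_{\{k=1\}}+s^k\Tr\prod_{a=1}^kG(z_{i_a})G(w_{\sigma(i_a)})^*\Big),
\]
where the outer product runs over the cycles of $\sigma'^{-1}\sigma$. Set
\begin{equation}\label{M}
\alpha_i=\frac1{z_i-\lambda},\qquad \beta_j=\frac1{\bar w_j-\bar\lambda},\qquad
M(\lambda)_{\sigma\sigma'}=\prod_{i=1}^n\big(\delta_{\sigma(i),\sigma'(i)}+s\alpha_i\beta_{\sigma(i)}\big).
\end{equation}

\begin{lem}[Eynard and Prats Ferrer \cite{EP}]\label{ep}
As $n!\times n!$ matrices, $\E\,\Phi(T)=M(\lambda_m)\cdots M(\lambda_1)$.
\end{lem}

A proof in this normalization is included in the Appendix.

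We finish this section with the case of $\rho=0$ and concentric circles. The circular element can be written as $x=hu$, where $h\ge0$ and $u$ is a Haar unitary free from $h$, see \cite{VDN}. The elements $h_j=u^jhu^{-j}$, $j\in\mathbb Z$, are then free, and $x^k=h_0\cdots h_{k-1}u^k$. Therefore
\[
x^{*k}x^k\in W^*(h_j:j<0),\qquad x^kx^{*k}\in W^*(h_j:j\ge0).
\]
For $0<r_1\le r_2<1$ let $p_1=P(x,\{|z|\le r_1\})$ and $p_2=P(x,\{|z|>r_2\})$. The characterization after Lemma \ref{hs} gives $p_2=1-P(x^*,\{|z|\le r_2\})$. By the last assertion of that lemma, $p_1$ lies in the first of the two algebras and $p_2$ in the second. So $p_1$ and $p_2$ are free, with traces $r_1^2$ and $1-r_2^2$. By the formula for two free projections \cite{VDN}, the spectral measure of $p_1p_2p_1$ on $(0,1]$ is
\begin{equation}\label{jacobi}
\frac{\sqrt{(y_+-y)(y-y_-)}}{2\pi y(1-y)}\mathbf 1_{[y_-,y_+]}(y)\,dy,\qquad y_\pm=\cos^2(\arcsin r_2\mp\arcsin r_1).
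\end{equation}
For $r_1=r_2=r$ this gives $F'(0+)=2r\sqrt{1-r^2}/\pi$, which is \eqref{law} for the circle $|z|=r$. For other curves we have no such formula. We will show that the small angles are nevertheless governed by the same constants.

\section{Moments Of The Riesz Projection}

In this section and the next, $X_N$ is Gaussian. Let $T$ be its restriction to $V(K)$ and let $G(z)=(z-T)^{-1}$. The Riesz projection
\[
\Pi=\frac1{2\pi i}\oint_\Gamma G(z)\,dz
\]
maps $V(K)$ onto $V(K\cap\Omega)$ along $V(K\setminus\Omega)$. Let $P_\eps,Q_\eps$ be the orthogonal projections onto these two subspaces. Then $\Pi$ is $1-Q_\eps$ followed by the inverse of the restriction of $1-Q_\eps$ to $V(K\cap\Omega)$. Hence $\Pi\Pi^*$ equals $(1-P_\eps Q_\eps P_\eps)^{-1}$ on $V(K\cap\Omega)$ and vanishes on the orthogonal complement. We define
\begin{equation}\label{Y}
\kappa=\frac s{\eps^2},\qquad Y_n=s\eps^{2n-1}\Tr(\Pi\Pi^*)^n=s\eps^{2n-1}\Tr\big[P_\eps(1-P_\eps Q_\eps P_\eps)^{-n}\big].
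\end{equation}

\begin{prop}\label{mom}
If $\eps\to0$ and $\kappa\to0$, then for every $n\ge1$ we have, in $L^1$,
\[
Y_n\longrightarrow m_nv^{2n}\int_\Gamma b^{2n}|dz|,\qquad m_n=\frac1{\pi^2}\int_2^\infty t^{-2n}\sqrt{1-4/t^2}\,dt .
\]
\end{prop}

Write $\E_0$ for the conditional expectation given the eigenvalues, and let $\sigma_*$ be the cycle $i\mapsto i-1$ modulo $n$. Lemmas \ref{facts}(i) and \ref{ep} give
\begin{equation}\label{contour}
\E_0Y_n=\frac{\eps^{1-2n}}{(2\pi)^{2n}}\oint_{\Gamma^{2n}}f_N\prod_{i=1}^ndz_i\,d\bar w_i,\qquad
f_N=\eps^{2n}\kappa^{1-n}\Big(\prod_{\lambda\in K}M(\lambda)\Big)_{\id,\sigma_*}.
\end{equation}
For $n=1$ the constant term of $\Phi$ integrates to zero. Since the order in Lemma \ref{facts}(i) is arbitrary, so is the order of the matrix product.

List the eigenvalues in $K$ as $\lambda_1,\dots,\lambda_m$. An entry of the product is a sum over \emph{paths} $(\sigma_0,\dots,\sigma_m)$ in $\mathfrak S_n$, with weights $\prod_aM(\lambda_a)_{\sigma_{a-1}\sigma_a}$. Call a path \emph{connected} if the permutations $\sigma_{a-1}^{-1}\sigma_a$ generate a transitive group. Every path from $\id$ to $\sigma_*$ is connected. Put
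\[
\omega(z,z')=(1+|z-z'|/\eps)^{-3/2}.
\]
For a finite family of points, let $\mathcal T$ be the maximum, over all spanning trees on the family, of the product of $\omega$ along the edges. We need the following two estimates.

\begin{lem}\label{tree}
There is $\kappa_0>0$ with the following property. Let $\eps\le1$, $\kappa\le\kappa_0$ and $z_i,w_i\in\Gamma$. Then the sum $W$ of the absolute values of the weights of all connected paths satisfies
\[
\E W\le C\eps^{-2n}\kappa^{n-1}\,\mathcal T(z_1,\dots,z_n,w_1,\dots,w_n).
\]
\end{lem}

\begin{lem}\label{local}
Suppose that $\gamma$ is differentiable at $\xi$ with $|\gamma'(\xi)|=1$. Fix real $t_i,t_i'$ and take $z_i=\gamma(\xi+\eps t_i)$, $w_i=\gamma(\xi+\eps t_i')$. If $\eps\to0$ and $\kappa\to0$, then in $L^1$,
\[
f_N\longrightarrow\big(v\,b(\gamma(\xi))\big)^{2n}\,U_n(t,t').
\]
The deterministic function $U_n$ does not depend on $\rho$, $\Gamma$, $\xi$ or the sequence $\eps_N$.
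\end{lem}

\begin{proof}[Proof of Proposition \ref{mom}]
By \eqref{geom}, for $z\in\Gamma$ and $\Lambda\ge1$,
\begin{equation}\label{edge}
\int_\Gamma\omega(z,z')|dz'|\le C\eps,\qquad\int_{\Gamma\setminus D(z,\Lambda\eps)}\omega(z,z')|dz'|\le C\eps\Lambda^{-1/2}.
\end{equation}
Integrating out the leaves of a tree one at a time, we see that the integral of $\mathcal T$ over $\Gamma^k$ is at most $C\eps^{k-1}$. Lemma \ref{tree} therefore yields
\begin{equation}\label{apriori}
\E|f_N|\le C\mathcal T,\qquad\E Y_n\le C\qquad(\eps\le1,\ \kappa\le\kappa_0).
\end{equation}

We first bound the conditional variance. Apply Lemma \ref{ep} to $\E_0Y_n^2$, with $2n$ pairs of points and with paths in $\mathfrak S_{2n}$ from $\id$ to $\sigma_*\times\sigma_*$. On $\mathfrak S_n\times\mathfrak S_n$ the entries \eqref{M} factorize, so the paths which stay in this subgroup contribute exactly $(\E_0Y_n)^2$. For any other path, the generated group contains $\sigma_*\times\sigma_*$ and an element which does not preserve its two cycles. Such a path is connected. By Lemma \ref{tree} with $2n$ in place of $n$,
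\begin{equation}\label{condvar}
\E(Y_n-\E_0Y_n)^2\le C\,\eps^2\kappa^{2-2n}\cdot\eps^{-4n}\kappa^{2n-1}\cdot\eps^{4n-1}=C\eps\kappa\longrightarrow0 .
\end{equation}

We next consider \eqref{contour}. Fix $\Lambda\ge1$ and write $z_1=\gamma(\xi)$. Consider the region in which each of the other $2n-1$ points has the form $\gamma(\xi+\eps t)$ with $|t|\le\Lambda$. Outside this region, for small $\eps$, some point is at distance at least $\Lambda\eps/C$ from $z_1$. Every spanning tree then has an edge of length at least $\Lambda\eps/(2nC)$. By \eqref{edge} and \eqref{apriori}, the complement of the region contributes at most $C\Lambda^{-1/2}$ in $L^1$.

Inside the region, $\prod dz_i\,d\bar w_i$ equals $\eps^{2n-1}d\xi\,dt\,dt'$ times a product of $n$ unit tangents and $n$ conjugate unit tangents. This product tends to $1$ in measure, since translation is continuous in $L^1$. Lemma \ref{local}, bounded convergence and \eqref{condvar} now give
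\begin{equation}\label{trunc}
\limsup_{N\to\infty}\E\Big|Y_n-m_{n,\Lambda}v^{2n}\int_\Gamma b^{2n}|dz|\Big|\le C\Lambda^{-1/2}.
\end{equation}
Here $m_{n,\Lambda}$ is the integral of $(2\pi)^{-2n}U_n$ over $[-\Lambda,\Lambda]^{2n-1}$, with $t_1=0$. It depends only on $n$ and $\Lambda$.

It remains to show that $m_{n,\Lambda}\to m_n$, and for this we may choose the model. Take $\rho=0$ and $\Gamma=\{|z|=2^{-1/2}\}$. First fix a small $\eps$. By Lemma \ref{conv}, and by \eqref{apriori} for $n+1$, which gives uniform integrability,
\[
\lim_{N\to\infty}\E Y_n=\eps^{2n-1}\tau\big(p_1(1-p_1p_2p_1)^{-n}\big),
\]
where $p_1,p_2$ are as in \eqref{jacobi} with $r_1=2^{-1/2}-\eps$ and $r_2=2^{-1/2}+\eps$. As $\eps\to0$ we have $1-y_+\sim8\eps^2$ and $y_-\to0$. The part $y\le1/2$ of the spectrum contributes $O(\eps^{2n-1})$. On the rest we substitute $1-y=\eps^2t^2$. By dominated convergence the right side tends to
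\[
\frac1\pi\int_{\sqrt8}^\infty t^{-2n}\sqrt{1-8/t^2}\,dt=\sqrt2\,\pi\,2^{-n}m_n=m_n\int_\Gamma b^{2n}|dz| .
\]
Thus $\E Y_n$ has this limit if $\eps_N\to0$ slowly enough. Comparison with \eqref{trunc} gives $|m_{n,\Lambda}-m_n|\le C\Lambda^{-1/2}$. We now let $\Lambda\to\infty$ in \eqref{trunc} for general $\rho$ and $\Gamma$.
\end{proof}

\section{Transfer Matrix Estimates}

\begin{proof}[Proof of Lemma \ref{tree}]
All functions of $\lambda$ in this proof are set to zero outside $K$. On $K$ we have $|\alpha_i|,|\beta_j|\le1/\eps$. We assume $\kappa\le1$ and put
\[
g(\lambda)=\max_\sigma\prod_i\big(1+s|\alpha_i\beta_{\sigma(i)}|\big)-1\le 2^n .
\]
The diagonal entries of $M(\lambda)$ are at most $1+g$ in absolute value. If $\sigma$ and $\sigma'$ differ exactly on the set $I$, so that $|I|\ge2$, then
\[
|M(\lambda)_{\sigma\sigma'}|\le(1+g)J_{\sigma\sigma'},\qquad J_{\sigma\sigma'}=s^{|I|}\prod_{i\in I}|\alpha_i|\prod_{j\in\sigma(I)}|\beta_j| .
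\]
Group the paths according to their sequence of jumps. By \eqref{poisson},
\begin{equation}\label{Wbound}
\E W\le e^{\int g\psi_NdA}\sum_{r\ge0}\ \sum_{\sigma_0\ne\sigma_1\ne\dots\ne\sigma_r}\ \prod_{a=1}^r\Big(2^n\int J_{\sigma_{a-1}\sigma_a}\psi_N\,dA\Big),
\end{equation}
where only connected sequences occur. We estimate the exponential and the sum separately.

\emph{The exponential.} Let $z,w\in\Gamma$ and $d=|z-w|+\eps$. For $\lambda\in K$ the larger of $|\lambda-z|$ and $|\lambda-w|$ is at least $d/3$. Hence
\begin{equation}\label{near}
\int_{K\cap D(z,4d)}\frac{dA(\lambda)}{|\lambda-z||\lambda-w|}\le C .
\end{equation}
When $r=|\lambda-z|\ge4d$, the integrand is at most $r^{-2}+Cdr^{-3}$. So, if $D_0$ is a fixed disc containing the $1$-neighborhood of $\Gamma$,
\begin{equation}\label{pair}
\frac1\pi\int_{K\cap D_0}\frac{dA(\lambda)}{|\lambda-z||\lambda-w|}\le2\log\frac1d+C .
\end{equation}

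We claim that there is a permutation $\hat\sigma$, independent of $\lambda$, such that
\begin{equation}\label{greedy}
\int_K\Big(\max_\sigma\sum_i|\alpha_i\beta_{\sigma(i)}|-\sum_i|\alpha_i\beta_{\hat\sigma(i)}|\Big)dA\le C .
\end{equation}
Relabel the points so that $|z_1-w_1|$ is the smallest of the distances $|z_i-w_j|$. Suppose that $\sigma(1)=j\ne1$ and $\sigma(i)=1$. Exchanging these two values lowers the sum by
\[
(|\alpha_i|-|\alpha_1|)(|\beta_1|-|\beta_j|)\le(|\alpha_i|-|\alpha_1|)_+|\beta_1|+|\alpha_1|(|\beta_j|-|\beta_1|)_+ .
\]
Consider the first term on the right, and put $d=|z_i-w_1|+\eps$. Its integral over $K\cap D(z_i,4d)$ is bounded by \eqref{near}. Since $|z_i-z_1|\le2d$, outside that disc it is at most $Cd|\lambda-z_i|^{-3}$, which also has a bounded integral. The second term is symmetric. So we may require $\sigma(1)=1$ at a bounded cost, and \eqref{greedy} follows by induction on $n$.

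Now
\[
g\le s\max_\sigma\sum_i|\alpha_i\beta_{\sigma(i)}|+Cs^2\sum_{i,j}|\alpha_i\beta_j|^2 .
\]
As $\psi_N\le1/(\pi s)$, the last sum contributes at most $C\kappa$ to $\int g\psi_NdA$. The exterior of $D_0$ contributes at most $CsN\le C$. From \eqref{pair} and \eqref{greedy} we obtain
\begin{equation}\label{expo}
e^{\int g\psi_NdA}\le C\prod_i\big(|z_i-w_{\hat\sigma(i)}|+\eps\big)^{-2}\le C\eps^{-2n}\prod_i\omega(z_i,w_{\hat\sigma(i)}).
\end{equation}

\emph{The jumps.} Let $|I|\ge2$ and $\lambda\in K$, and let $z_k$ be the point nearest to $\lambda$ among the $z_i$, $i\in I$. Then $|\lambda-z_i|\ge|\lambda-z_k|$ and $|\lambda-z_i|\ge(|z_i-z_k|+\eps)/3$. Therefore
\[
\prod_{i\in I}|\eps\alpha_i|^2\le C|\eps\alpha_k|^{5/2}\prod_{i\in I\setminus\{k\}}\omega(z_k,z_i).
\]
Denote by $\mathcal S_I(z)$ the maximum of the last product over $k\in I$. It is the weight of a star spanning $I$. Integration gives
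\[
\int_K\prod_{i\in I}|\alpha_i|^2dA\le C\eps^{2-2|I|}\mathcal S_I(z).
\]
The same bound holds for the $\beta_j$, and so by the Cauchy--Schwarz inequality
\begin{equation}\label{jump}
\int J_{\sigma\sigma'}\psi_N\,dA\le C\kappa^{|I|-1}\big(\mathcal S_I(z)\,\mathcal S_{\sigma(I)}(w)\big)^{1/2}.
\end{equation}

Take a connected sequence in \eqref{Wbound}, and let $I_a$ be the support of $\sigma_{a-1}^{-1}\sigma_a$. By transitivity, any choice of stars spanning the sets $I_a$ forms a connected graph on $\{1,\dots,n\}$. Since $\omega\le1$, it follows that
\[
\prod_a\mathcal S_{I_a}(z)\le\mathcal T(z),\qquad\ell:=\sum_a(|I_a|-1)\ge n-1 .
\]
The sets $\sigma_{a-1}(I_a)$ are the supports of the permutations $\sigma_a\sigma_{a-1}^{-1}$, which generate a conjugate group. So the same bound holds for $w$. As $r\le\ell$, there are at most $C^{\ell+1}$ sequences with a given $\ell$. For small $\kappa$, the sum in \eqref{Wbound} is therefore at most
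\[
C\sum_{\ell\ge n-1}(C\kappa)^\ell\big(\mathcal T(z)\mathcal T(w)\big)^{1/2}\le C\kappa^{n-1}\max\big(\mathcal T(z),\mathcal T(w)\big).
\]
A spanning tree on the $z_i$, or on the $w_i$, together with the matching in \eqref{expo}, is a spanning tree on all $2n$ points. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Constants may now depend on $t,t'$. Put $z_0=\gamma(\xi)$ and use the coordinate $\zeta$ given by $\lambda=z_0+\eps\gamma'(\xi)\zeta$. In this coordinate $z_i\to t_i$ and $w_i\to t_i'$. Since arcs are comparable to chords, $\dist(\lambda,\Gamma)/\eps\to|\im\zeta|$ locally uniformly. Note also that $|\zeta|>1$ on $K$.

Let $|\sigma|$ be the least number of transpositions needed to pass from $\sigma$ to $\sigma_*$. Conjugating by a diagonal matrix, we define
\[
\widetilde M(\lambda)_{\sigma\sigma'}=\kappa^{|\sigma'|-|\sigma|}M(\lambda)_{\sigma\sigma'},\qquad\text{so that}\qquad
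f_N=\eps^{2n}\Big(\prod_{\lambda\in K}\widetilde M(\lambda)\Big)_{\id,\sigma_*}.
\]
If $\sigma$ and $\sigma'$ differ exactly on $I\ne\emptyset$, then $|\sigma|-|\sigma'|\le|I|-1$. Hence the off-diagonal entries of $\widetilde M$ are $O(\kappa|\zeta|^{-4})$ on $K$. The diagonal entries are $1+n\kappa|\zeta|^{-2}+O(\kappa|\zeta|^{-3})$. We can thus write
\begin{equation}\label{split}
\widetilde M(\lambda)=\big(1+n\kappa|\zeta|^{-2}\big)\big(1+\kappa B_N(\zeta)\big),\qquad\|B_N(\zeta)\|\le C|\zeta|^{-3}.
\end{equation}
Moreover, $B_N\to B$ locally uniformly off the real axis, where $B$ is given as follows. With $k_{ij}=(t_i-\zeta)^{-1}(t_j'-\bar\zeta)^{-1}$,
\[
B_{\sigma\sigma}=\sum_ik_{i\sigma(i)}-n|\zeta|^{-2},\qquad
B_{\sigma\sigma'}=\mathbf 1_{\{|\sigma|-|\sigma'|=|I|-1\}}\prod_{i\in I}k_{i\sigma(i)}\quad(\sigma\ne\sigma').
\]

Put
\[
\Sigma_N=\sum_{\lambda\in K}\kappa|\zeta|^{-2}=\sum_{\lambda\in K}\frac s{|\lambda-z_0|^2}.
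\]
Lemma \ref{facts}(ii) gives $\E\Sigma_N\le2\log(1/\eps)+1$ and
\begin{equation}\label{tail}
\E\sum_{\lambda:\,|\zeta|>R}\kappa|\zeta|^{-3}\le\frac2R\qquad(R\ge1).
\end{equation}
By \eqref{split} and \eqref{poisson}, $\E|f_N|^2\le\eps^{4n}\exp(2n\E\Sigma_N+C)\le C$. It is therefore enough to prove convergence in probability.

\emph{The scalar factors in \eqref{split}.} By \eqref{var} we have $\Var\Sigma_N\le C\kappa$. Together with \eqref{tail}, this shows that the product of the scalar factors is $\exp(n\E\Sigma_N+o(1))$ in probability. We claim that
\begin{equation}\label{scalar}
\eps^2\exp(\E\Sigma_N)\longrightarrow e^{-c_0}v^2b(z_0)^2,\qquad c_0=\frac1\pi\int_{|\zeta|>1,\ |\im\zeta|\le1}\frac{dA}{|\zeta|^2}.
\end{equation}

Suppose first that $z_0$ is in the interior of $S$. On a small fixed disc around $z_0$ we use Lemma \ref{facts}(iii) and $\log(1/\eps)=O(\log N)$. Outside that disc we use the weak convergence of $s\psi_NdA$ to $\pi^{-1}\mathbf 1_SdA$, together with $s\psi_N\le1/\pi$ and $\operatorname{area}(K^c)\to0$. This gives
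\[
\E\Sigma_N=\frac1\pi\int_{S\cap K}\frac{dA}{|\lambda-z_0|^2}+o(1)=\frac1\pi\int_{S\setminus D(z_0,\eps)}\frac{dA}{|\lambda-z_0|^2}-c_0+o(1).
\]
In the second step we used that, by \eqref{geom}, the part of $K^c$ with $|\zeta|>R$ contributes $O(1/R)$ uniformly in $\eps$.

Let $r(\varphi)$ be the distance from $z_0$ to $\partial S$ in the direction $e^{i\varphi}$. The numbers $r(\varphi)$ and $-r(\varphi+\pi)$ are the roots of $q(z_0+re^{i\varphi})=1$, so $r(\varphi)r(\varphi+\pi)=b(z_0)^2/q(e^{i\varphi})$. The mean of $\log q(e^{i\varphi})$ over $\varphi$ is
\[
2\log\frac{(1+\rho)^{-1}+(1-\rho)^{-1}}2=-2\log v .
\]
Consequently
\[
\frac1\pi\int_{S\setminus D(z_0,\eps)}\frac{dA}{|\lambda-z_0|^2}=\frac1\pi\int_0^{2\pi}\log\frac{r(\varphi)}\eps\,d\varphi=\log\frac{v^2b(z_0)^2}{\eps^2},
\]
which proves \eqref{scalar} in this case.

If $z_0$ is not in the interior of $S$, then $S$ lies in a half-plane whose boundary contains $z_0$. Splitting the integral at a small fixed radius $\delta$, we get
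\[
\E\Sigma_N\le2\log(\delta/\eps)+\log(C/\delta)+o(1).
\]
So the upper limit in \eqref{scalar} is at most $C\delta$. As $\delta$ is arbitrary and $b(z_0)=0$, the claim follows.

\emph{The matrix factors in \eqref{split}.} By \eqref{tail} their product is bounded in probability. This finishes the proof when $b(z_0)=0$. If $b(z_0)>0$, then Lemma \ref{facts}(iii) and \eqref{var} show that the measure $\kappa\sum_{\lambda\in K}\delta_\zeta$ converges vaguely, in probability, to $\pi^{-1}\mathbf 1_{\{|\im\zeta|>1\}}dA$. Order the factors by increasing $|\zeta|$. We claim that their product converges in probability to $\Psi(\infty)$, where
\[
\Psi(1)=1,\qquad\Psi'(r)=\Psi(r)\,\frac1\pi\int_{|\zeta|=r,\ |\im\zeta|>1}B(\zeta)\,|d\zeta| .
\]
Indeed, by \eqref{tail} the factors with $|\zeta|>R$ can be dropped when $R$ is large. Divide $\{1<|\zeta|\le R\}$ into thin annuli. The product over one annulus is $1+\kappa\sum B_N(\zeta)$, up to an error of the order of the square of its mass. Letting $N\to\infty$, and then letting the widths tend to zero, gives $\Psi(R)$.

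The lemma follows with $U_n=e^{-nc_0}\Psi(\infty)_{\id,\sigma_*}$, which depends only on $n,t,t'$.
\end{proof}

\section{Perimeter Law For The Angles}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\nu_N$ be the measure which puts mass $y/(N\eps)$ at each eigenvalue $y$ of $\eps^2\Pi\Pi^*$. By \eqref{Y} and Proposition \ref{mom}, for every $n\ge1$,
\[
\int y^{n-1}d\nu_N=\frac{Y_n}v\longrightarrow m_nv^{2n-1}\int_\Gamma b^{2n}|dz|=\int_0^\infty u^{-2n}dH(u)
\]
in probability. The last equality follows from the substitution $t=vb(z)u$ in the definition of $m_n$. These limits are the moments of the image $\nu$ of $u^{-2}dH(u)$ under $u\mapsto u^{-2}$. The measure $\nu$ is finite, has no atoms, and is supported in $[0,v^2/4]$. Hence $\nu_N\to\nu$ weakly in probability. Therefore
\[
\frac{F_N^\eps(u\eps)}\eps=\int_{y\ge\eps^2/\sin^2(u\eps)}\frac{d\nu_N(y)}y\longrightarrow\int_{y\ge u^{-2}}\frac{d\nu(y)}y=H(u),
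\]
which is (i).

To prove (ii), we apply Cauchy's interlacing theorem to each of the two subspaces in turn. This gives
\[
0\le F_N(\theta)-F_N^\eps(\theta)\le\frac1N\#\{\lambda\notin K\}.
\]
By \eqref{geom} and Lemma \ref{facts}(ii), the right side has mean at most $C\eps$. Fix $u$ and take $\eps=\theta_N/u$. Then $F_N^\eps(\theta_N)/\theta_N\to H(u)/u$ in probability by (i), while
\[
\E\,\frac{|F_N(\theta_N)-F_N^\eps(\theta_N)|}{\theta_N}\le\frac Cu .
\]
Since $H(u)/u\to L(\Gamma)$ as $u\to\infty$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The convergence of $F_N$ was obtained from Lemma \ref{conv}. As $F$ does not depend on the model, we may compute it from the Gaussian ensemble. Let $\theta_k\to0$ be continuity points of $F$. Choose an increasing sequence $N_k$ such that $\sqrt{N_k}\,\theta_k\ge k$ and
\[
\mathbb P\big(|F_{N_k}(\theta_k)-F(\theta_k)|>\theta_k/k\big)\le1/k .
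\]
Theorem \ref{t2}(ii), applied along this subsequence, gives $F(\theta_k)/\theta_k\to L(\Gamma)$. Since $F$ is monotone and its continuity points are dense, \eqref{law} follows.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{conv}]
Cutting off the singular values of $Z_N$ at $\|x\|+1$ changes $Z_N$ by $o(1)$ in every normalized Schatten norm of finite order. So we may assume that $\|Z_N\|$ is bounded. Fix a free ultrafilter and work in the tracial ultraproduct of the matrix algebras, which is a $\mathrm{II}_1$ factor. The element $y=(Z_N)$ has the same $*$-distribution as $x$. By (A1) the projection $p=(P_N(B))$ is $y$-invariant, and by (A2) its trace is $\mu(B)$.

It suffices to show that $p=P(y,B)$. The same then holds for $B'$, and the lemma follows because the ultrafilter is arbitrary. We may assume $0<\mu(B)<1$.

Put $P_{N,1}=P_N(B)$, $P_{N,2}=1-P_N(B)$, $B_1=B$ and $B_2=B^c$, and let $p_1=p$, $p_2=p^\perp$. The eigenvalues of the compression of $X_N$ to the range of $P_{N,i}$ are the eigenvalues of $X_N$ in $B_i$. So, for $\delta>0$ and $0\le\phi\in C_c^\infty(\C)$,
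\[
\frac1N\sum_{\lambda\in B_i}\int\phi(z)\log|\lambda-z|\,dA\le\frac12\int\phi(z)\tr\Big[P_{N,i}\log\big(|P_{N,i}(X_N-z)P_{N,i}|^2+\delta\big)\Big]dA .
\]
On the left, the summand is continuous in $\lambda$ and has logarithmic growth. Also $N^{-1}\sum|\lambda|^2\le\tr|X_N|^2$ is bounded. Hence (A2) determines the limit of the left side.

On the right we may replace $X_N$ by $Z_N$. This follows from the Hoffman--Wielandt inequality for singular values, since $t\mapsto\log(t^2+\delta)$ is Lipschitz. The trace is also Lipschitz in $z$, uniformly in $N$, so the ultrafilter limit commutes with the integral. Letting $\delta\downarrow0$ afterwards, we find that for almost every $z$,
\[
\int_{B_i}\log|\lambda-z|\,d\mu(\lambda)\le\tau\big(p_i\log|p_i(y-z)p_i|\big),\qquad i=1,2 .
\]
By \eqref{brown} and $\mu_y=\mu$, the sum of these two inequalities is an equality. So both are equalities, and the Brown measure of $pyp$ is the normalized restriction of $\mu$ to $B$. Lemma \ref{hs} now gives $p=P(y,B)$.
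\end{proof}

\begin{proof}[Proof of Lemma \ref{ep}]
For the empty matrix, $\Phi$ is the identity. Let $T_+=\left(\begin{smallmatrix}T&y\\0&\lambda\end{smallmatrix}\right)$, where $y$ is a Gaussian column. It suffices to show that $\E_y\Phi(T_+)=M(\lambda)\Phi(T)$.

Let $e$ be the new basis vector. Put $\eta(z)=e+G(z)y$, and let $A_{ij}=sG(z_i)G(w_j)^*$, extended by zero on $e$. The resolvent of $T_+$ satisfies
\[
sG_+(z_i)G_+(w_j)^*=A_{ij}+s\alpha_i\beta_j\,\eta(z_i)\eta(w_j)^* .
\]
Expand $\Phi_{\sigma\sigma'}(T_+)$ according to the set $I$ of indices $i$ at which the rank one term is chosen, and apply Wick's formula in $y$. In each vector $\eta$ we take either $e$ or the Gaussian part. Pairing $G(z_i)y$ with $(G(w_j)y)^*$ produces $A_{ij}$.

In the traces, the factor containing $z_i$ directly follows the factor containing $w_{\sigma'(i)}$. Since $A_{ij}e=0$ and $e^*A_{ij}=0$, a choice of $e$ contributes only if it is made in both of these factors, and it then gives $e^*e=1$. We record such a choice by pairing $i$ with $\sigma'(i)$.

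Each surviving term now defines a permutation $\sigma''$ which agrees with $\sigma$ outside $I$. A cycle of $\sigma'^{-1}\sigma''$ of length at least two contributes the trace of the corresponding product of the matrices $A_{i\sigma''(i)}$. A fixed point $i$ contributes $1+\Tr A_{i\sigma'(i)}$ in total. For $i\in I$ these two terms come from the choice of $e$ and from the Wick pairing. For $i\notin I$ they come from the definition of $\Phi$. Therefore
\[
\E_y\Phi_{\sigma\sigma'}(T_+)=\sum_I\prod_{i\in I}s\alpha_i\beta_{\sigma(i)}\sum_{\sigma''=\sigma\text{ on }I^c}\Phi_{\sigma''\sigma'}(T)=\sum_{\sigma''}M(\lambda)_{\sigma\sigma''}\Phi_{\sigma''\sigma'}(T).\qedhere
\]
\end{proof}

\end{document}
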